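\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Pattern avoidance and smooth Schubert varieties in Kac--Moody flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Schubert variety $X(w)$ in the full flag variety of a symmetrizable Kac--Moody group is smooth if and only if its second and next-to-top even Betti numbers agree and every pattern of $w$ of rank at most three is smooth. We deduce that in every affine type, smoothness is characterized by avoiding singular patterns in stellar root subsystems, which have rank at most five. This extends the Billey--Postnikov criterion beyond finite type. The argument is uniform, and in finite type it proves their criterion without a computer.
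\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a Kac--Moody group with Weyl group $W$, and let $X(w)$ be the Schubert variety of $w\in W$ in the full flag variety. In finite type $A$, Lakshmibai and Sandhya proved that $X(w)$ is smooth exactly when $w$ avoids $3412$ and $4231$ \cite{LS90}. Billey and Postnikov defined patterns in any finite root system by intersecting the inversion set of $w$ with a subspace. They proved that smoothness is decided by the patterns with star-shaped Dynkin diagram, using separate arguments for the classical types and a computer for the exceptional ones \cite{BP05}.

In affine type $\tilde A$, Billey and Crites conjectured that the affine permutation patterns $3412$ and $4231$ again detect smoothness \cite{BC12}, and Richmond and Slofstra proved this \cite{RS18}. Smooth Schubert varieties in affine Grassmannians were classified by Billey and Mitchell \cite{BM10}. To our knowledge, no pattern criterion was known for the full flag varieties of the other affine types, or of Kac--Moody groups in general. The proof in \cite{RS18} rests on the existence of Grassmannian Billey--Postnikov (BP) decompositions, and Gaetz and Gao found that these can fail to exist for rationally smooth elements of type $\tilde C_2$ \cite{GG25}.

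Here we give a criterion for all symmetrizable groups. Patterns are defined in Section \ref{S:patterns}, and $S(w)$ is the set of simple reflections below $w$ in Bruhat order.

\begin{thm}\label{T:main}
Let $G$ be a symmetrizable Kac--Moody group over $\mathbb C$, and let $w\in W$. The following are equivalent:
\begin{enumerate}[(a)]
\item $X(w)$ is smooth.
\item Every pattern of $w$ is smooth.
\item $w$ covers exactly $|S(w)|$ elements in Bruhat order, and every pattern of $w$ of rank at most three is smooth.
\end{enumerate}
\end{thm}

The first condition in (c) says that $b_2(X(w))=b_{2\ell(w)-2}(X(w))$. The second is explicit, since we list the smooth elements of ranks two and three in Lemma \ref{L:planes} and Proposition \ref{P:rank3}. The count cannot be traded for patterns of any bounded rank, because minimal singular patterns occur in every rank (Example \ref{E:star}). In affine type it can be. Call a pattern \emph{stellar} if its Dynkin diagram has a vertex adjacent to all the others.

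\begin{thm}\label{T:affine}
Let $G$ be of finite or affine type, twisted or untwisted. Then $X(w)$ is smooth if and only if every stellar pattern of $w$ is smooth. These patterns have rank at most five.
\end{thm}

In finite type this is the smoothness criterion of \cite{BP05}. Theorem \ref{T:affine} also decides smoothness in affine partial flag varieties, since the preimage of a Schubert variety in the full flag variety is a bundle over it with smooth fibre. We do not treat rational smoothness or non-symmetrizable groups.

That smoothness passes to patterns follows from the fixed point argument of Billey and Braden \cite{BB03}. For the converse, we expand the inversions of $w$ in the basis given by its Bruhat covers. Either one inversion involves the whole basis, and $X(w)$ or $X(w^{-1})$ is a flag bundle over a projective space or a point, or else $w$ has a BP decomposition. The second case is modelled on the staircase diagrams used in \cite{RS18} and on the existence of simplicial vertices in chordal graphs. Reflection subgroups of rank three have also been used by Gaetz and Gao, for the different problem of testing rational smoothness at a point \cite{GG26}.

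Section \ref{S:patterns} sets up patterns, and Section \ref{S:rank3} treats rank three. The two cases above occupy Sections \ref{S:blocks} and \ref{S:BP}, where Theorem \ref{T:main} is proved. Section \ref{S:affine} contains the proof of Theorem \ref{T:affine}.

\section{Patterns and inversion sets}\label{S:patterns}

Let $S$ be the set of simple reflections. Passing to a Levi subgroup, we always assume that $S(w)=S$, and call $|S|$ the \emph{rank} of $w$. For $J\subseteq S$, let $W^J$ be the set of minimal representatives of $W/W_J$, let $X^J(v)$ be the Schubert variety of $v\in W^J$, and let $w_0(J)$ be the longest element of $W_J$ when this group is finite. We refer to \cite{Ku02} for the geometry, and use the following result.

\begin{thm}[{\cite[Theorem 3.3 and Proposition 4.2]{RS16}}]\label{T:bp}
Let $w=vu$ with $v\in W^J$ and $u\in W_J$. If every element of $S(v)\cap J$ is a left descent of $u$, then $X(w)\to X^J(v)$ is Zariski-locally trivial with fibre $X(u)$.
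\end{thm}

It is convenient to work with coroots. Let $V$ be the real vector space with basis the simple coroots $\alpha_s$. Fix an invariant form with $(\alpha_s,\alpha_s)>0$, and put $\langle\beta,\alpha\rangle=2(\beta,\alpha)/(\alpha,\alpha)$. By a \emph{root} we mean an element of $\Phi=W\{\alpha_s\}$, that is, a real coroot. We write $\hgt$ for the usual height, and $V_J$, $\Phi_J$ for the span and the roots of $J$.

The inversion set of $w$ is $N=N(w)=\Phi^+\cap w\Phi^-$. A reduced word $s_1\cdots s_\ell$ gives a \emph{listing} $\beta_i=s_1\cdots s_{i-1}\alpha_{s_i}$ of $N$. A \emph{prefix} or \emph{suffix} of $N$ is an initial or final segment of some listing, and a \emph{left} or \emph{right descent} is an inversion which is first or last in some listing. We have $N(w^{-1})=-w^{-1}N(w)$, with listings reversed. Any real or imaginary coroot in the cone spanned by $N$ lies in $N$. In particular,
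\begin{equation}\label{E:convex}
x,y\in N\ \text{ and }\ (x,y)<0\quad\Longrightarrow\quad x+y\in N.
\end{equation}

Let $E\subseteq V$ be a subspace. Then $\Phi\cap E$ is the root system of a reflection subgroup $W_E$ with canonical simple roots, and $N\cap E$ is the inversion set of an element $w_E\in W_E$. Listings of $N$ restrict to listings of $N\cap E$, and $W_E$ has rank at most two if $\dim E=2$ \cite{Dy90,Dy91}. The simple roots in the support of $w_E$ define a symmetrizable Cartan matrix. We regard $w_E$ as an element of the corresponding Weyl group, acting on its own space $V'$. The natural map $V'\to V$ is injective on roots, but it can have a kernel.

A \emph{pattern} of $w$ is an element obtained from $w$ by finitely many such restrictions. It is \emph{smooth} if its Schubert variety is. We identify the roots of a pattern with their images in $\Phi$. With any two of its roots, a pattern contains all roots in their span. The patterns of $w^{-1}$ are the inverses of those of $w$.

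\begin{lemma}\label{L:hereditary}
If $X(w)$ is smooth, then so are $X(w^{-1})$ and all patterns of $w$.
\end{lemma}
\begin{proof}
Kumar's criterion at the identity \cite[Chapter XII]{Ku02} is unchanged by inversion, which gives the first claim.

For the second, identify $E$ with a space of characters of the torus $T$ using the form, and let $T'$ be the subtorus on which they are trivial. The component $Y$ of $X(w)^{T'}$ through $w$ is smooth. It is the closure of the orbit of $w$ under the root subgroups indexed by $N\cap E$.

If $\beta\ne\beta'$ are canonical simple roots, then $s_\beta$ and $s_{\beta'}$ send $\beta-\beta'$ to vectors of opposite signs. So $\beta-\beta'$ is neither a real nor an imaginary root, and the same holds on the dual side. By the Gabber--Kac theorem, the derived Kac--Moody algebra of $w_E$ therefore maps to that of $G$. Let $x$ be minimal in $W_Ew$, and let $\lambda$ be regular dominant. The vector of weight $x\lambda$ in $L(\lambda)$ generates an irreducible integrable module for this algebra, with regular highest weight. The resulting embedding of $X(w_E)$ in $\mathbb P(L(\lambda))$ has image $Y$.
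\end{proof}

A \emph{plane} of $N$ is its intersection with the span of two inversions. Its two extreme roots are its \emph{ends}, and the others are \emph{interior}. It is \emph{large} if it has at least three elements. A subset of $N$ is \emph{complete} if it contains every positive root in its span. A plane which is not complete is \emph{directed}: it appears in the same order in all listings, and only its first root is canonical. For $\beta\in N$, sorting the inversions of $s_\beta$ by the planes through $\beta$ gives
\begin{equation}\label{E:ht}
\hgt(\beta)-1=\sum_{Q\ni\beta}\bigl(\hgt_Q(\beta)-1\bigr),
\end{equation}
where $\hgt_Q$ is the height in $\Phi\cap\spn Q$.

An inversion $\gamma$ is a \emph{cover} if $\ell(s_\gamma w)=\ell(w)-1$. Equivalently, $\gamma$ is interior to no plane (see \cite{Dy19}). So every inversion is a nonnegative combination of covers, and $w$ covers exactly $|S|$ elements if and only if its covers are linearly independent. By \eqref{E:ht}, a cover is a left descent if and only if it is not the last root of a directed plane.

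Suppose the covers are independent, and write $\beta=\sum_\gamma c_\gamma(\beta)\gamma$. We say that $\beta$ \emph{involves} $\gamma$ if $c_\gamma(\beta)\neq0$. These covers form $\supp\beta$, and we put $h(\beta)=\sum_\gamma c_\gamma(\beta)$. The words \emph{lower} and \emph{lowest} refer to $h$. For a set $C$ of covers, the \emph{face} $N_C=N\cap\spn C$ is the inversion set of a pattern of rank $|C|$ with covers $C$. If a face contains an interior root of a plane, it contains the whole plane. The \emph{facet} $F_\gamma$ consists of the inversions not involving $\gamma$, and $U_\gamma=N\setminus F_\gamma$.

The next lemma contains an analogue of the local-global formula for heights in \cite{ABCHT}. Here $h_Q$ is the function $h$ of the pattern $Q$.

\begin{lemma}\label{L:height}
If $X(w)$ is smooth, then the covers are a basis of the lattice spanned by the $\alpha_s$, and
\begin{equation}\label{E:h}
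h(\beta)-1=\sum_{Q\ni\beta}\bigl(h_Q(\beta)-1\bigr)\qquad\text{for all }\beta\in N.
\end{equation}
\end{lemma}
\begin{proof}
Work on $X=X(w^{-1})$. Its Schubert divisors $D_\gamma$ are indexed by the covers, and its $T$-stable curves $C_\beta$ through $w^{-1}$ by $N$. We have $L_\lambda\cdot C_\beta=\lambda(\beta)$, and Chevalley's formula reads $c_1(L_\lambda)=\sum\lambda(\gamma)D_\gamma$. Poincar\'e duality over $\mathbb Z$ gives the first claim, and then $D_\gamma\cdot C_\beta=c_\gamma(\beta)$.

Since $-K_X=L_\rho+\sum D_\gamma$ \cite[Chapter VIII]{Ku02}, we get $-K_X\cdot C_\beta=\hgt(\beta)+h(\beta)$. The subtorus fixing $C_\beta$ pointwise splits its normal bundle. The summands are its normal bundles in the rank two Schubert varieties given by Lemma \ref{L:hereditary}, one for each plane through $\beta$. Taking degrees,
\[
\hgt(\beta)+h(\beta)-2=\sum_{Q\ni\beta}\bigl(\hgt_Q(\beta)+h_Q(\beta)-2\bigr).
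\]
Now subtract \eqref{E:ht}.
\end{proof}

Call $w$ \emph{admissible} if it satisfies condition (c) of Theorem \ref{T:main}. Smooth elements are admissible by Lemmas \ref{L:hereditary} and \ref{L:height}. Inverses and faces of admissible elements are admissible.

\begin{lemma}\label{L:planes}
The smooth elements of rank two, and hence the planes of an admissible element, are the following.
\begin{itemize}
\item A \emph{pair} $\{x,y\}$. It is complete if $(x,y)=0$, and otherwise directed with $(x,y)>0$.
\item A \emph{triple} $(x,x+y,y)$. Here $|x|=|y|$ and $|x+y|^2=k|x|^2$ for an integer $k\ge1$. It is complete if and only if $k=1$, and $(x,y)=(k-2)|x|^2/2$.
\item All positive roots of $B_2$ or $G_2$. We call this a plane of \emph{type $B$} or \emph{type $G$}.
\end{itemize}
\end{lemma}
\begin{proof}
A listing $\beta_1,\dots,\beta_m$ satisfies $\beta_{i-1}+\beta_{i+1}=a_i\beta_i$, where $a_i$ alternates between the absolute values $a,a'$ of the off-diagonal Cartan entries. For $m=3,4,5,\dots$, the ends span a sublattice of index $a$, $aa'-1$, $a(aa'-2),\dots$. When $aa'\ge4$ these indices exceed one for all $m\geq4$. Requiring index one leaves the stated cases and one element of length five in $G_2$, which is singular \cite{BP05}. Conversely, the listed elements give $\mathbb P^1$-bundles over $\mathbb P^1$ or $\mathbb P^2$, or flag varieties.
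\end{proof}

So for admissible $w$ the coefficients $c_\gamma(\beta)$ are integers, and every inversion which is not a cover is a sum of two inversions.

\begin{lemma}\label{L:facet}
Let $w$ be admissible, and let $F_\gamma$ be complete. After possibly inverting $w$, we have $w=vw_0(J)$ with $J=S\setminus\{s\}$, $v\in W^J$, and $F_\gamma=v\Phi_J^+$. Apply $-v^{-1}$ to $N$, so that $F_\gamma$ becomes $-\Phi_J^+$ and $U_\gamma$ becomes $A=N(v^{-1})$. Then:
\begin{enumerate}[(a)]
\item $c_\gamma$ is the coefficient of $\alpha_s$.
\item The root $\alpha_s\in A$ involves the cover $-\alpha_t$ if and only if some root in $A$ does, if and only if $t\in S(v)$.
\item If $\gamma\in s\Phi_J$, then $v=ps$ with $p\in W_J$, and $A\subseteq\{\alpha_s\}\cup s\Phi_J^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
The finite reflection group of $F_\gamma$ lies in a finite parabolic subgroup and is cut out by a subspace, so it is parabolic. Thus $F_\gamma=g\Phi_J^+$ for some $J=S\setminus\{s\}$ and $g\in W^J$. Let $f(\beta)$ be the coefficient of $\alpha_s$ in $g^{-1}\beta$. It has constant sign on $N$, and inverting $w$ if necessary we can assume $f\geq0$ on $N$.

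Since $f<0$ on $N(g)$, we get $\ell(g^{-1}w)=\ell(g)+\ell(w)$. If $g=e$, then $F_\gamma=\Phi_J^+$ is a prefix. Otherwise all of $S$ consists of left descents of $g^{-1}w$. Then $g^{-1}w$ is the longest element of $W$, and $F_\gamma$ is a suffix coming from a standard parabolic subgroup. This proves the first claim.

The function $c_\gamma$ is proportional to the coefficient of $\alpha_s$. Both are integral on $A$ and take the value one, so (a) holds. Writing $\gamma=\alpha_s+\sum\gamma_t\alpha_t$, each condition in (b) is equivalent to $\gamma_t>0$. For (c), write $vs=v'p$ with $v'\in W^J$ and $p\in W_J$. The roots in $A\cap s\Phi_J$ come from the letters of $p$. If $v'\ne e$, its first letter would give a second cover in $A$.
\end{proof}

\section{Smooth elements of rank three}\label{S:rank3}

\begin{prop}\label{P:rank3}
Let $u$ be smooth of rank three. After possibly inverting $u$, its covers can be named $a,b,c$ so that one of the following holds, where $P$ is the face spanned by $a$ and $b$.
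\begin{itemize}
\item[(D)] $N=P\cup\{c\}$, and $c$ is a right descent.
\item[(T)] $N=P\cup P'$, where $P$ and the face $P'$ spanned by $b,c$ are large. Some listing consists of $P\setminus\{b\}$, then $b$, then $P'\setminus\{b\}$.
\item[(F)] $u$ is the longest element of $A_3$, $B_3$, or $C_3$.
\item[(L2)] $N=P\cup\{c,c+b,\theta\}$ with $\theta=a+b+c$, and $P$ is large and complete with $|a|\ge|b|$.
\item[(L3)] $N=P\cup\{c,c+b,c+2b,\theta\}$ with $\theta=a+2b+c$, and $P$ has type $B$ with $|a|>|b|$.
\end{itemize}
In \textup{(L2)} and \textup{(L3)}, $u=ps\,w_0(J)$ with $J=\{t,t'\}$, and $p=tt'$ or $p=t'tt'$ respectively. Here $st=ts$ and $\langle\alpha_{t'},\alpha_s\rangle=\langle\alpha_t,\alpha_{t'}\rangle=-1$, and we exclude from \textup{(L2)} the longest element of $A_3$.
\end{prop}

\begin{proof}
\emph{Case 1: no inversion involves all three covers.} Write $u=vm$ with $v\in W^J$ and $S(m)=J$ of size two. If $S(v)\neq S$, then either $v$ is a single letter, or $N$ is the union of a prefix face and a suffix face sharing a cover. This gives (D) or (T). So assume that $S(v)=S$ for all such factorizations of $u$ and $u^{-1}$.

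By Lemma \ref{L:facet}(b), no facet is complete. So all three facets are directed, with the covers in the order $a,b,c$, say. The facet $F_a$ is then a suffix and $F_c$ is a prefix. Since $N\setminus F_a$ spans $V$, we have $a+c\in N$. This root comes before $b$ in one listing and after it in another, so $(a+c,b)=0$. By Lemma \ref{L:planes}, $F_a$ and $F_c$ are triples with $k=2$.

Hence $a,\,a+b,\,b,\,a+c,\,b+c,\,c$ is a listing, and its middle two terms can be swapped. So $u=stst'ts$, where $st$ has order four and $t'$ commutes with $s$ but not with $t$. But then the seven reflections $s$, $t$, $t'$, $sts$, $tst$, $tt't$, $stt'ts$ are below $u$, and $X(u)$ is singular.

\emph{Case 2: some inversion involves all covers, and no large facet is complete.} The large facets are directed triples, so all roots in facets have $h\le2$. Let $\theta$ be a lowest root outside the facets. It is the sum of the ends of each plane to which it is interior, and by \eqref{E:h} there are $h(\theta)-1$ such planes. This forces $\theta=a+b+c$ and exactly two large facets, say $F_a$ and $F_c$.

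Then $|a|=|b|<|b+c|$, so $a$ and $b+c$ span a plane of type $B$ or $G$, and $2a+b+c\in N$. This root is interior to no other plane, so \eqref{E:h} gives $3=2$, a contradiction.

\emph{Case 3: some inversion involves all covers, and some large facet $F_\gamma$ is complete.} Use the notation of Lemma \ref{L:facet}, with $J=\{t,t'\}$, $\alpha=\alpha_t$, and $\alpha'=\alpha_{t'}$. Write $[x,y]$ for $\alpha_s+x\alpha'+y\alpha$. Then $\gamma=[q',q]$ with $q,q'\ge1$, and every $[x,y]\in A$ has $x\le q'$ and $y\le q$. If $\gamma=w_0(J)\alpha_s$, then the covers are a $W$-translate of the simple roots, and we are in case (F).

For $\delta\in\Phi_J^+$, put $m(\delta)=-\langle\delta,\alpha_s\rangle$ and $k(\delta)=-\langle\alpha_s,\delta\rangle$. The root $\alpha_s$ is interior to one plane for each $\delta$ in the inversion set $\Delta=\{\delta:s\delta\in A\}$. Its ends are $-\delta$ and $\alpha_s+j(\delta)\delta$, where $j(\delta)$ is $1$ or $k(\delta)$. By Lemma \ref{L:planes}, $m(\delta)=1$ or $k(\delta)=1$, and by \eqref{E:h},
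\begin{equation}\label{E:j}
q+q'=\sum_{\delta\in\Delta}j(\delta).
\end{equation}
Thus $|\Delta|\ge2$, and $\Delta$ contains a non-simple root. If $s$ were adjacent to both $t$ and $t'$, that root would have $m,k\ge2$. So $s$ is adjacent only to $t'$, say.

Put $m=m(\alpha')$, $k=k(\alpha')$, $d=-\langle\alpha,\alpha'\rangle$, and $d'=-\langle\alpha',\alpha\rangle$. Then $\Delta$ contains $\delta_1=\alpha'$ and $\delta_2=\alpha+d\alpha'$, with $m(\delta_2)=dm$ and $k(\delta_2)=d'k$. The next root $\delta_3=t't\alpha'$ can lie in $\Delta$ only if $J$ has type $B_2$, where $k(\delta_3)=k$, and $\Delta$ has no further elements. Write $j_i=j(\delta_i)$, with $j_3=0$ if $\delta_3\notin\Delta$.

If $dm\ge2$, then $k=d'=1$, and \eqref{E:j} gives $|\Delta|=q+q'\ge d+1$. Hence $d\le2$ and $\gamma=\alpha_s+\delta_2=w_0(J)\alpha_s$. So assume $d=m=1$. There are four possibilities.
\begin{itemize}
\item $j_2\geq2$. Then $[d'k,d'k]\in A$. In types $A_2$ and $B_2$ this root is $w_0(J)\alpha_s$, the highest root with $\alpha_s$-coefficient one, so it equals $\gamma$. In type $G_2$ we have $k=1$, and \eqref{E:j} gives $6\le4$.
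\item $j_2=1$ and $j_3=k\ge2$. Then $[k,2k]\in A$, and \eqref{E:j} gives $3k\le2k+1$, which is false.
\item $j_2=1$, $j_3\le1$, and $j_1=k\ge2$. Then $\gamma=[k,1+j_3]$ by \eqref{E:j}, so $\beta=[1,0]$ has $h(\beta)-1=k+j_3$. The planes through $-\alpha'$ and $-\alpha$ already contribute $k-1$ and $1+j_3$ to \eqref{E:h}. But $[2,1]=[2,0]+\alpha$ is a real or imaginary coroot in the cone of $A$, so it lies in $A$. Then $\beta=[2,1]-\delta_2$ is interior to a third plane, a contradiction.
\item All $j_i\le1$. By \eqref{E:j}, $\gamma=s\delta_2$ or $s\delta_3$. Lemma \ref{L:facet}(c) gives (L2), (L3), or the longest element of $A_3$, with $a=-\alpha'$, $b=-\alpha$, $c=\gamma$, and $\theta=\alpha_s$. \qedhere
\end{itemize}
\end{proof}

Conversely, the elements in Proposition \ref{P:rank3} are smooth whenever their facets are, by Theorem \ref{T:bp} and the proof of Corollary \ref{C:block} below. The list gives $28$ smooth elements in each of $B_3$ and $C_3$, and $31$ in the rank three group of type $\tilde A$, in agreement with \cite{BP05} and \cite{RS18}.

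We record the planes in the last two cases, with $k=-\langle\alpha_s,\alpha_{t'}\rangle$. Every directed plane starts with the end which involves $c$ (the order is reversed for $u^{-1}$), and $(\theta,b)=0$.
\begin{itemize}
\item In (L2), the large planes other than $P$ are the triples $(c,c+b,b)$, $(c+b,\theta,a)$, and $(c,\theta,a+b)$. The first is directed exactly when $P$ has type $B$ or $G$, and then $c-b$ is a root. The second is directed exactly when $k\geq2$, as is the pair $\{c,a\}$. The third is always directed.
\item In (L3), the large planes are two facets of type $B$ with short end $b$, and the triples $(c+2b,\theta,a)$, $(c+b,\theta,a+b)$, and $(c,\theta,a+2b)$. The middle triple is always directed, and the other two are directed exactly when $k\ge2$. The pair $\{c,a\}$ is directed, with $\langle c,a\rangle=k$.
\end{itemize}
In (T), if $P$ or $P'$ is complete, then
\begin{equation}\label{E:T}
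(a,c)>0.
\end{equation}
Indeed, if $P'$ is complete then $(b,c)<0$, while $(a+b,c)\ge0$ by \eqref{E:convex}. The other case is symmetric.

From now until the end of Section \ref{S:BP}, $w$ is admissible. Any three linearly independent inversions lie in a pattern of rank three: restrict to their span, and repeat until the length stops dropping. We call the inversion set of such a pattern a \emph{cell}. Cells are described by Proposition \ref{P:rank3}, and a cover of $w$ lying in a cell is a cover of that cell. An \emph{apex} is the middle root of a directed triple.

\begin{lemma}\label{L:cell}
\
\begin{enumerate}[(a)]
\item If $x$, $y$, $z$, $y+z$, and $x+y+z$ lie in $N$, then so does $x+y$ or $x+z$.
\item Let $\gamma\ne\delta$ be covers, and suppose that $\theta$, $\theta-\gamma$, $\theta-\delta\in N$ and $\theta\ne\gamma+\delta$. Then $\theta-\gamma-\delta\in N$, unless $\gamma,\delta,\theta$ are the roots $a,c,\theta$ of a cell of type \textup{(L3)}.
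\item Let $\mu$ be the apex of $(x,\mu,y)$. Every large plane through $\mu$ is a triple. Suppose that $\eta,\mu+\eta\in N$. Then $\mu+\eta$ is an apex, and after possibly exchanging $x$ and $y$, the roots $\eta$ and $y$ are the long and short ends of a plane of type $B$ or $G$. We say that $\eta$ is \emph{attached to} $y$. Moreover $x+\eta\notin N$, and $\{\mu+\eta,\eta+2y\}$ is a pair whose difference $x-y$ is a root.
\item Let $\gamma\ne\delta$ be covers. If $y\in F_\gamma\cap F_\delta$ spans a plane of type $B$ or $G$ with each of them, then $\gamma+\delta+y\notin N$.
\item Let $Q$ be a directed facet of a cell, with first root $x$ and last root $z$. Suppose that $Q$ is a prefix of the cell and that $x$ lies in another large plane of the cell. Then $x-z$ is a root, and is a difference of two roots of the cell outside $Q$. If $Q$ is a triple, its apex also lies in another large plane.
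\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a)--(d) each take place in one plane or cell, and are read off from the lists above. In (c) the cell has type (L2) or (L3). When $\mu+\eta\in N$, it has type (L2), with $\{x,y\}=\{c,b\}$ and $\eta=a$. In (d) it has two facets of type $B$ or $G$, so it has type (T) or (L3).

For (e), first consider type (D). There $z$ is the cover outside the large facet. It comes after $x$ in every listing, so it comes after every root of that facet to which it is not orthogonal. As $Q$ is a prefix, $z$ is orthogonal to two roots of the facet, and hence to $x$. This is impossible.

In type (T), $P'$ is not a prefix, by \eqref{E:T} or because $P$ is directed. The first root $a$ of $P$ lies in no other large plane. So $x=a$ and $z=c$. Since $Q$ is a prefix, $c$ is orthogonal to the interior roots of $P$. Hence $P$ is a triple, $|a|=|b|$, and $(b,c)=-(a,c)<0$. So $P'$ is complete, and one of $\langle a,c\rangle$, $\langle c,a\rangle$ equals one. Thus $a-c=(a+b)-(c+b)$ is a root.

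In type (L2), the only directed facet which can be a prefix is $(c,c+b,b)$, and $c-b=\theta-(a+2b)$. In type (L3), the pair $\{c,a\}$ can be a prefix only if $k=1$, and then $c-a=(c+b)-(a+b)$ is a root.
\end{proof}

\begin{lemma}\label{L:square}
Let $\gamma\neq\delta$ be covers. Suppose that a root $\varepsilon$ is a difference of two roots in $U_\gamma\cap F_\delta$, and also of two roots in $U_\delta\cap F_\gamma$. Then $\varepsilon$ or $-\varepsilon$ lies in $N$.
\end{lemma}
\begin{proof}
Take a cell containing the first two roots and one of the others. Its root system contains $\varepsilon$, so the cell contains all four. The functions $c_\gamma$ and $c_\delta$ cut out two of its facets. These share a cover, which lies on the line through $\varepsilon$.
\end{proof}

We say that a cover $\gamma$ is \emph{removable} from $\theta\in N$ if $\theta-\gamma\in N$.

\begin{lemma}\label{L:remove}
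\
\begin{enumerate}[(a)]
\item If $\theta=x+y$ with $\theta,x,y\in N$, then some cover in $\supp y$ is removable from $\theta$.
\item Let $C,C'$ be disjoint sets of covers, and let $\theta$ be a lowest inversion whose support meets both. Then some $\gamma\in C$ is removable from $\theta$, and $\supp(\theta-\gamma)$ misses $C$.
\item A cover which is not a right descent is the first root of a directed face of rank two. In particular, if all faces of rank two are complete, then $N$ is complete.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), if $y$ is not a cover, write it as a sum of two inversions and use Lemma \ref{L:cell}(a) to move one of them into $x$. Repeat.

For (b), write $\theta=x+y$. By minimality we can assume that $\supp y$ meets $C$ but not $C'$. Take $\gamma\in\supp y$ as in (a). Then $\supp(\theta-\gamma)$ meets $C'$, so it misses $C$, and $\gamma\in C$.

For (c), first consider a cell, and a cover $t$ which is not first in a directed facet. Some facet is a suffix. If it contains $t$, then $t$ is a right descent. If not, the two facets containing $t$ are complete, so each is a prefix or a suffix by Lemma \ref{L:facet}. If one is a suffix, then $t$ is a right descent. If both are prefixes, all three covers are left descents, so the cell is complete and again $t$ is a right descent.

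In general, a cover $t$ which is not a right descent is first in some directed plane. Choose this plane with its last root $z$ as low as possible. Suppose that $z$ is interior to a plane $R$, and take a cell containing $R$ and $t$. In it, $t$ is first in a directed facet, whose last root is a cover of the cell involved in $z$. This root is lower than $z$, a contradiction. So $z$ is a cover.
\end{proof}

\section{Blocks}\label{S:blocks}

We call $N$ a \emph{block} if some inversion involves every cover. A complete block is the set of positive roots of an irreducible finite root system.

\begin{prop}\label{P:block}
Suppose that $N$ is a block which is not complete.
\begin{enumerate}[(a)]
\item Exactly one inversion $\theta$ involves every cover, and it is an apex.
\item Some facet is a complete block.
\item For each such facet $F_\gamma$, we have $\theta-\gamma\in N$ and $U_\gamma=\{x_1,\dots,x_{n+1}\}$, where $x_1=\gamma$, $x_{n+1}=\theta$, and each $x_{i+1}-x_i$ is a cover other than $\gamma$.
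\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the rank. Ranks two and three follow from the lists, so let the rank be at least four. Let $\theta$ be a lowest inversion involving every cover, and let \emph{removable} mean removable from $\theta$. If $\gamma$ is removable, then $c_\gamma(\theta)=1$ and $F_\gamma$ is a block. By Lemma \ref{L:remove}(a), in any decomposition $\theta=x+y$ each summand involves a removable cover. So there are at least two.

\emph{Step 1: if $\gamma\ne\delta$ are removable, then $F_\gamma\cap F_\delta$ is a complete block.}
By Lemma \ref{L:cell}(b), $\theta-\gamma-\delta$ is $\mu$ or $2\mu$ for some $\mu\in N$, so this face is a block. Suppose it is not complete. By induction, $\mu$ is the apex of a triple $(x,\mu,y)$. It lies in no plane of type $B$, so $\theta=\mu+\gamma+\delta$. By Lemma \ref{L:cell}(c), each of $\gamma,\delta$ is attached to $x$ or $y$.

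If both are attached to $y$, apply Lemma \ref{L:cell}(a) to $\theta=\delta+x+(y+\gamma)$. It gives $x+\delta\in N$ or $\gamma+\delta+y\in N$, contradicting parts (c) and (d) of that lemma. If $\gamma$ is attached to $x$ and $\delta$ to $y$, then
\[
(\gamma+2x)-(\gamma+\mu)=x-y=(\delta+\mu)-(\delta+2y).
\]
Lemma \ref{L:square} puts $\pm(x-y)$ in $N$, which is false.

\emph{Step 2: $F_\gamma$ is complete for some removable $\gamma$.}
Let $\delta$ be removable, with $F_\delta$ not complete. By induction $\theta-\delta$ is the apex of a triple $(x,\theta-\delta,y)$, with $\delta$ attached to $y$, say. The root $y$ involves a cover $\tau$ which is removable from $\theta-\delta$, and $c_\tau(\theta)=1$ since $\theta-\delta$ is the only root of full support in $F_\delta$.

Since $\theta=x+(y+\delta)$, some $\gamma\in\supp x$ is removable, and $y$ does not involve $\gamma$. So $\delta+2y\in F_\gamma$. If $F_\gamma$ were not complete, then Step 1 and part (c) for $F_\gamma$ would give $c_\tau(\delta+2y)\le c_\tau(\theta-\gamma)=1$. This is false, so $F_\gamma$ is complete. In particular (b) holds.

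\emph{Step 3: there are exactly two removable covers.}
By Lemma \ref{L:remove}(c), two covers $\sigma,\tau$ span a directed face. By Step 1, $\{\sigma,\tau\}$ meets every pair of removable covers. So if there are more than two, they are $\sigma$, $\tau$, and one further cover $\zeta$.

In that case $\mu=\theta-\zeta$ is an apex by induction, and hence so is $\theta$. By Lemma \ref{L:cell}(b) and (c), both $\sigma$ and $\tau$ are removable from $\mu$. A cell through $\sigma,\tau,\mu$ therefore has type (L2) or (L3), with $\{a,c\}=\{\sigma,\tau\}$. Its large facets are complete by Step 1.

Suppose the type is (L2), so that $\mu=\sigma+b+\tau$ and $|\sigma|=|b|=|\tau|$. The triple $(\sigma,\mu,\tau+b)$ is directed, and $\zeta+\tau+b=\theta-\sigma\in N$. So $\zeta$ is attached to $\tau+b$, which gives $\zeta+\sigma\notin N$ and $|\zeta|>|b|$. Applying Lemma \ref{L:cell}(a) to $\theta-\tau=\zeta+\sigma+b$ gives $\zeta+b\in N$, and so $\langle\zeta,b\rangle\le-2$. As $(\mu,b)=0$, the apex $\theta$ spans a plane of type $B$ or $G$ with $b$. This contradicts Lemma \ref{L:cell}(c).

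Suppose the type is (L3). The triple $(\sigma+b,\mu,\tau+b)$ is directed, with $\zeta$ attached to $\tau+b$, say. Then $\zeta+\sigma+b\notin N$ and $|\zeta|>|b|$. Applying Lemma \ref{L:cell}(a) to $\theta-\tau=\zeta+(\sigma+b)+b$ gives $\zeta+b\in N$. Now $\zeta+\tau+b\in N$ contradicts Lemma \ref{L:cell}(d).

\emph{Step 4.} Let $\gamma,\delta$ be the removable covers, with $F_\gamma$ complete. We first check that $\theta$ is an apex. If $F_\delta$ is not complete, this follows from induction and Lemma \ref{L:cell}(c). Otherwise $\gamma$ and $\delta$ span the only directed face of rank two, and $\theta$ is the apex of a cell of type (L2) or (L3) through them. So every large plane through $\theta$ is a triple.

In every decomposition $\theta=x+y$, one summand $x$ involves $\gamma$ and the other involves $\delta$. If $x\ne\gamma$, then $x=x'+\eta$ for some $x'\in N$ and some cover $\eta\notin\{\gamma,\delta\}$, by Lemma \ref{L:remove}(a). As $\eta$ is not removable, Lemma \ref{L:cell}(a) gives $y+\eta\in N$. Starting from $y=\delta$, we obtain decompositions $\theta=x_i+y_i$ with $x_1=\gamma$ and $x_n=\theta-\delta$, where each $x_{i+1}-x_i$ is a cover. Put $x_{n+1}=\theta$.

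Any two decompositions of $\theta$ lie in a cell. This cell is not $B_3$ or $C_3$, since there every root lies in a plane of type $B$. So it is $A_3$, (L2), or (L3), and we draw two conclusions.

First, some summand of one decomposition is coefficientwise smaller than a summand of the other. The two summands involving $\gamma$ therefore have different values of $h$. Hence the $x_i+y_i$ are the only decompositions of $\theta$.

Second, $\theta$ is the only root of the cell involving all three of its covers. Each cover $\eta\neq\gamma$ is one of the differences $x_{i+1}-x_i$, so it lies in such a cell. Hence $\theta+\eta\notin N$.

Now use the notation of Lemma \ref{L:facet}. In the dual Kac--Moody algebra, the root spaces with $\alpha_s$-coefficient one are generated from that of $\alpha_s$ by the generators indexed by $J$. So if $\theta\neq\alpha_s$, then $\theta-\alpha_t$ is a real or imaginary coroot for some $t\in J$. It is made negative by $v$, so it lies in $A$, contrary to the second conclusion. Thus $\theta=\alpha_s$.

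The triple $(\gamma,\theta,y_1)$ now shows that $\gamma\in s\Phi_J$. By Lemma \ref{L:facet}(c), every root of $A\setminus\{\theta\}$ is an end of a triple with middle root $\theta$. So $U_\gamma=\{x_1,\dots,x_{n+1}\}$.

In particular, $\theta$ is the only inversion involving both $\gamma$ and $\delta$. This proves (a), and shows that $F_\gamma$ and $F_\delta$ are the only facets which can be blocks. So (c) holds too.
\end{proof}

\begin{cor}\label{C:block}
If $N$ is a block, then $X(w)$ is smooth.
\end{cor}
\begin{proof}
If $N$ is complete, $X(w)$ is a flag variety. Otherwise, by Lemmas \ref{L:hereditary} and \ref{L:facet}, we can assume that $w=vw_0(J)$, where the letters of $v$ give the roots $x_1,\dots,x_{n+1}$. They appear in this order, since $x_{i+1}$ lies between $x_i$ and a root of the suffix $F_\gamma$.

For each final segment $v'\neq e$ of $v$, only the first of the remaining $x_i$ gives a cover of $v'w_0(J)$. So $X^J(v')$ has a single Schubert divisor, and its Chevalley coefficient is $c_\gamma(x_i)=1$. Thus $X^J(v)$ has degree one and is a projective space. By Theorem \ref{T:bp}, $X(w)$ is smooth.
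\end{proof}

\section{BP decompositions}\label{S:BP}

Suppose now that $N$ is not a block. For each maximal support $C$ of an inversion, $N_C$ is a block. Let $\theta_C$ be its highest root if it is complete, and the root in Proposition \ref{P:block}(a) otherwise. Then $\theta_C+\beta\notin N$ for all $\beta\in N$. So $\theta_C$ is not an end of a large plane, and $(\theta_C,\beta)\ge0$ by \eqref{E:convex}.

Fix a listing of $N$, and choose $C$ so that $\theta=\theta_C$ comes as early as possible.

\begin{lemma}\label{L:prefix}
$N_C=N\cap V_I$ for some $I\subsetneq S$. In particular, $N_C$ is a prefix.
\end{lemma}
\begin{proof}
Each $\beta\in N\setminus N_C$ forms a pair with $\theta$. Let $Z$ be the set of those with $(\beta,\theta)>0$. Each element of $Z$ lies on a fixed side of $\theta$ in all listings.

Two elements of $Z$ in a common large plane $R$ lie on the same side. Indeed, by maximality of $C$, a cell containing $R$ and $\theta$ has no root involving all its covers. So it has type (D) or (T). In type (D), $\theta$ is the cover outside $R$, and it is first or last in some listing of the cell. In type (T), $\theta$ is interior to the other large facet, so the shared cover lies in $N_C$. In both cases the claim follows from Proposition \ref{P:rank3}.

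Suppose that some $\beta\in Z$ comes before $\theta$, and let $C'\supseteq\supp\beta$ be a maximal support. Every inversion whose support contains $\supp\beta$ is in $Z$. We join $\beta$ to $\theta_{C'}$ by steps within large planes and within $Z$.

If $N_{C'}$ is complete, add covers one at a time until the highest root is reached. Otherwise use the notation of Proposition \ref{P:block} for $N_{C'}$. If $\beta$ is one of the $x_i$, follow the chain. If $\beta$ lies in the complete facet, join both $\beta$ and $\theta_{C'}-\gamma$ to the highest root of that facet, and then add $\gamma$ to the latter of these two roots. In all cases $\theta_{C'}$ comes before $\theta$, contrary to the choice of $C$.

So $\theta$ is canonical in every plane not contained in $N_C$. Let $\hgt_C$ be the height function of the pattern $N_C$. By \eqref{E:ht} for $N$ and for $N_C$, the linear function $\hgt-\hgt_C$ is nonnegative on $N_C$ and vanishes at $\theta$. Since $\supp\theta=C$, it vanishes on $\spn C$. Thus the simple roots of this pattern are simple in $\Phi$.
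\end{proof}

Say that a root of $N_C$ is \emph{used} if it lies in a large plane not contained in $N_C$. It is then an end of that plane. By Lemma \ref{L:remove}(b), a cover in $C$ is used if and only if some root outside $N_C$ involves it.

\begin{lemma}\label{L:complete}
If $N_C$ is complete, then some cover in $C$ is not used.
\end{lemma}
\begin{proof}
Suppose they are all used. Enlarging $I$ by one simple reflection at a time gives a chain of faces from $N_C$ to $N$, each a prefix of the next and with one cover fewer. Replace $N$ by the first of these in which every cover of $C$ is used, and let $\delta$ be its new cover. Then $F_\delta$ is a prefix.

Call $\varepsilon\in C$ \emph{private} if no root of $F_\delta\setminus N_C$ involves it. There is a private cover $t$. For any private $\varepsilon$, Lemma \ref{L:remove}(b) gives a root $x\in N_C$ involving $\varepsilon$ with $x+\delta\in N$. Choose such an $x$ for $t$, with $L=\supp x$ maximal. Since $C$ is a maximal support, $L\neq C$. Pick $\varepsilon\in C\setminus L$ with $(x,\varepsilon)<0$.

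Suppose that $\varepsilon$ is private, with corresponding root $x'$. Then $L'=L\cup\supp x'$ is connected, and the face spanned by $L'\cup\{\delta\}$ is a block by Lemma \ref{L:facet}(b). It contains a root $x''+\delta$ with $x''\in N$ and $\supp x''=L'$. If the block is complete, take $x''$ to be the sum of $L'$; otherwise use Proposition \ref{P:block}(c). This contradicts the maximality of $L$.

So $\varepsilon$ is not private. By Lemma \ref{L:remove}(b), there is $z\in F_\delta\setminus N_C$ not involving $\varepsilon$, with $z+\varepsilon\in N$. In a cell through $x,\varepsilon,z$, the roots outside $N_C$ do not involve $t$, so they lie in the plane of $\varepsilon$ and $z$. This cell has type (T), and by \eqref{E:T}, $\{x,z\}$ is a directed pair with $x$ first.

Now apply Lemma \ref{L:cell}(e) to a cell through $x,z,\delta$, in which $\{x,z\}$ is the prefix cut out by $F_\delta$. It shows that $x-z$ is a root, and is a difference of two roots in $U_\delta\cap F_\varepsilon$. It is also the difference of $x+\varepsilon$ and $z+\varepsilon$, which lie in $U_\varepsilon\cap F_\delta$. By Lemma \ref{L:square}, $\pm(x-z)\in N$. This is impossible, since $\{x,z\}$ is a pair.
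\end{proof}

\begin{lemma}\label{L:directed}
If $t,t'\in C$ span a directed face with $t$ first, then $t$ is not used.
\end{lemma}
\begin{proof}
We begin with an observation.
\begin{itemize}
\item[$(*)$] Let $p,q$ be the ends of a plane in $N_C$. If $p-q$ is a root and is a difference of two inversions outside $N_C$, then $p$ and $q$ are used.
\end{itemize}
Indeed, all four inversions lie in a cell, which meets $N_C$ in a facet with covers $p,q$. If $p$ were not used, Lemma \ref{L:remove}(b) for the cell would show that no root outside this facet involves $p$. Then $p-q$ could not be a difference of such roots. The same applies to $q$.

Suppose that $t$ is used. Since $N_C$ is a prefix, Lemma \ref{L:cell}(e) applies to any directed plane in $N_C$ whose first root is used. We claim that some apex $\mu\in N_C$ is used. If $t,t'$ span a triple, its apex will do.

Otherwise, let $\mu\in N_C$ be a lowest root involving $t$ and $t'$. Both are removable from $\mu$, so $\mu$ is the root $\theta$ of a cell of type (L2) or (L3), with $\{a,c\}=\{t,t'\}$. By Lemma \ref{L:cell}(e), we can apply $(*)$ to $t+b$ and $t'+b$. So $t+b$ is used. It is the first root of a directed triple with apex $\mu$, so $\mu$ is used.

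Next, suppose that the apex $\mu$ of a triple $(x,\mu,y)$ in $N_C$ is used. By Lemma \ref{L:cell}(c), $x-y$ is a root and is a difference of two inversions outside $N_C$. If $\eta$ and $\mu+\eta$ lie in $N_C$, the same lemma shows that $\mu+\eta$ is an apex and belongs to a pair in $N_C$ with difference $\pm(x-y)$. So $\mu+\eta$ is used, by $(*)$.

Every apex of $N_C$ is one of the roots $x_i$ in Proposition \ref{P:block}(c). Following the chain, we find that $\theta_C$ is used. But $\theta_C$ is not an end of any large plane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Lemma \ref{L:hereditary} shows that (a) and (b) are equivalent, and with Lemma \ref{L:height} that they imply (c). We prove by induction on the rank that admissible elements are smooth. By Corollary \ref{C:block}, we can assume that $N$ is not a block.

Choose $C$ and $I$ as above, and write $w=w'y$ with $N(w')=N_C$. By Lemmas \ref{L:complete}, \ref{L:directed}, and \ref{L:remove}(c), the used covers are right descents of $w'$, and they form a proper subset of $C$. So they are the roots $-w'\alpha_t$, for $t$ in a set $K\subsetneq I$ of right descents of $w'$. Roots outside $N_C$ involve no other covers from $C$, and hence $S(y)\cap I\subseteq K$.

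Write $w'=vw_0(K)$, and put $J=K\cup S(y)$ and $u=w_0(K)y$. Then $J\ne S$, $v\in W^J$, and $S(v)\cap J\subseteq K$. By Theorem \ref{T:bp}, $X(w)$ is a bundle over $X^J(v)\cong X^K(v)$ with fibre $X(u)$. Both $w'$ and $u$ are patterns on proper faces of $N$, so they are smooth by induction. As $X(w')$ is a bundle over $X^K(v)$, the base is smooth. Thus $X(w)$ is smooth.
\end{proof}

\section{Stellar patterns in affine type}\label{S:affine}

We use a result of Hultman \cite[Theorem 3.2 and Section 5]{Hu11}. Let $W$ be finite, let $X(u)$ be rationally smooth, and let $x\le u$. Then the Bruhat graph has a directed path from $x$ to $u$ whose length is the reflection length of $xu^{-1}$. By the strong exchange property, $xu^{-1}$ is then a product of that many reflections in inversions of $u$.

\begin{proof}[Proof of Theorem \ref{T:affine}]
One direction is Lemma \ref{L:hereditary}. For the other, replace a singular element by a singular pattern $w$ of minimal length. Its diagram is connected. It is of finite or affine type, since the form is positive semidefinite. We must show that it is stellar, and this is automatic in rank at most three. So let the rank be at least four. All shorter patterns are smooth, and by Theorem \ref{T:main} the covers of $w$ are linearly dependent.

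Let $\tilde V$ be the vector space with basis $N$, modulo the linear relations which hold within planes. The covers are a basis of $\tilde V$. To see this, expand each interior root in terms of the ends of a plane, by induction on $\hgt$. Two planes through the same root lie in a pattern of rank three, whose covers are independent, so the result does not depend on any choices. Hence $\tilde V\to V$ has a kernel. On the other hand, a relation among the inversions of a shorter pattern which holds in the space of that pattern also holds in $\tilde V$, because the covers of the pattern are independent.

Fix a reduced word. Two consecutive occurrences of a letter $s$ give a factorization $w=xszsy$ with $z\in W_J$ and $J=S\setminus\{s\}$. Their inversions $\beta,\beta'$ satisfy
\begin{equation}\label{E:rel}
\beta+\beta'=xs(z\alpha_s-\alpha_s)=\sum_j a_j\beta_j,
\end{equation}
where the $\beta_j$ come from the letters of $z$. These $\ell(w)-|S|$ relations are independent, so they span all relations among $N$ in $V$. Hence one of them fails in $\tilde V$. We show that its letter $s$ is adjacent to all others.

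Suppose that $t\in J$ commutes with $s$. If $t\notin S(z)$, then \eqref{E:rel} holds in the pattern cut out by $xsV_{S\setminus\{t\}}$. The space of this pattern embeds in $V$, since it comes from a parabolic subgroup. So \eqref{E:rel} holds in $\tilde V$, a contradiction.

Thus $t\in S(z)$. Put $E=xsV_J$, so that $W_E$ is finite and $w_E$ is smooth. Let $g_1$ and $g_2$ be the conjugates of $z$ and $zt$ by $xs$. Both send $-\beta$ to $\beta'$. Moreover $g_i^{-1}w_E\le w_E$: in the induced word for $w_E$, delete all letters coming from $z$, or all but one occurrence of $t$. The reflection lengths of $g_1,g_2$ are at most $|J|$ and have different parities. By Hultman's theorem, one $g_i$ is a product of reflections in inversions $\eta_1,\dots,\eta_m\in E$ with $m<|J|$.

The span of $\beta,\eta_1,\dots,\eta_m$ is a proper subspace, so it cuts out a shorter pattern. In the space of that pattern, the equation $\beta'=-g_i\beta$ gives a relation $\beta+\beta'=\sum b_k\eta_k$, which therefore holds in $\tilde V$. Its difference with \eqref{E:rel} is a relation within the parabolic pattern $w_E$, so this too holds in $\tilde V$. Again \eqref{E:rel} holds in $\tilde V$, a contradiction.

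Finally, a vertex of a finite or affine diagram has at most four neighbours, so stellar patterns have rank at most five.
\end{proof}

Outside finite and affine type, no such bound on the rank exists.

\begin{example}\label{E:star}
Take the simply-laced star with centre $s_0$ and leaves $s_1,\dots,s_d$, where $d\geq2$, and let $w=s_0s_1\cdots s_ds_0$. Its inversions are $\alpha_0$, the roots $\alpha_0+\alpha_i$, and $\tau=(d-1)\alpha_0+\sum_{i\geq1}\alpha_i$. The only relation among them is
\[
\alpha_0+\tau=\sum_{i=1}^d(\alpha_0+\alpha_i).
\]
So all $d+2$ inversions are covers, and $X(w)$ is singular. Every proper subspace contains an independent set of inversions. Hence every shorter pattern is a product of distinct simple reflections, and is smooth. For $d=2$ this is the permutation $3412$, and for $d=3$ it is the $D_4$ pattern of \cite{BP05}.
\end{example}

\end{document}
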